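# Kolmogorov's two-equation model of turbulence at critical regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct local smooth solutions of Kolmogorov's two-equation model from velocities in VMO and from dissipation rates and turbulent energies that are merely measurable and bounded between positive constants. The solution is unique if one of the two scalars is in VMO. We prove that a solution can break down only if the turbulent energy becomes unbounded. We also obtain global smooth solutions under a smallness condition on the velocity alone.

## 1. Introduction and results

On $\mathbb T^d=\prod_{i=1}^d\mathbb R/L_i\mathbb Z$, $d\ge2$, consider

$$
\begin{aligned}
&\partial_tv+\operatorname{div}(v\otimes v)-\nu_0\operatorname{div}(\mu Dv)+\nabla p=0,\qquad \operatorname{div}v=0,\\
&\partial_t\omega+v\cdot\nabla\omega-\kappa_1\operatorname{div}(\mu\nabla\omega)=-\kappa_2\omega^2,\\
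&\partial_tb+v\cdot\nabla b-\kappa_3\operatorname{div}(\mu\nabla b)=-b\omega+\kappa_4\mu|Dv|^2 .
\end{aligned}\tag{K}
$$

Here $\mu=b/\omega$, $Dv$ is the symmetric gradient, and $\nu_0,\kappa_1,\dots,\kappa_4$ are arbitrary positive constants.

### Previous results

Bulíček and Málek [BM] and Mielke and Naumann [MN] constructed global weak solutions, which are not known to be smooth or unique. The best results we know for strong solutions are the following.

* Kosewski and Kubica [KK1] proved local existence for $d=3$ and $H^2$ data with $\omega_0,b_0>0$. Kosewski [Ko] proved local existence and uniqueness in $H^s$ for every $s>d/2$. All these data are Hölder continuous.
* Cuvillier, Fanelli and Salguero [CFS] allow $b_0$ to vanish, assuming $(v_0,\omega_0,\sqrt{b_0})\in H^s$ with $s>1+d/2$. Their continuation criterion involves $L^\infty$ norms of first and second derivatives of all three unknowns.
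* For $\kappa_2>1/2$, Kosewski and Kubica [KK2] proved global existence for $H^2$ data under a smallness condition that involves $\Delta v_0$, $\Delta\omega_0$ and $\Delta b_0$.

Write $U=(v,\omega,b)$. Under $U\mapsto U(\lambda x,\lambda^2t)$, the time derivatives, the diffusion terms and the production term $\mu|Dv|^2$ scale alike. The transport and sink terms are of lower order. Thus $L^\infty$, BMO and $\dot H^{d/2}$ are critical, and the strong solution theories above are subcritical. We work at the critical level.

### New results

We regard functions as periodic on $\mathbb R^d$. Let $\rho(y)=c_d(1+|y|^2)^{-(d+3/2)/2}$ have integral one, and put $\rho_{x,r}(y)=r^{-d}\rho((y-x)/r)$. Define

$$
\|f\|_{x,r}^2=\int_{\mathbb R^d}\rho_{x,r}|f|^2,\qquad
\operatorname{osc}_{x,r}f=\inf_{c\ \text{constant}}\|f-c\|_{x,r},\qquad
[f]_R=\sup_{x,\ 0<r\le R}\operatorname{osc}_{x,r}f .
$$

Summing over dyadic annuli gives

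$$
[f]_R\le C\|f\|_{BMO},\qquad [f]_R\le CR^\sigma|f|_{C^\sigma}\quad(0<\sigma\le\tfrac12),\tag{1}
$$

where $|f|_{C^\sigma}$ is the Hölder seminorm. Hence $[f]_R\to0$ as $R\to0$ for every $f$ in VMO, the closure of $C^\infty$ in BMO. This space contains $C^0$, $H^{d/2}$ and $W^{1,d}$.

A **$\Lambda$-solution** on $[0,T]$ is a triple $U\in C([0,T];L^2)$ that is a smooth solution of (K) on $\mathbb T^d\times(0,T]$, with periodic pressure, and satisfies $\Lambda^{-1}\le\omega,b\le\Lambda$. A **regular solution** is a $\Lambda$-solution for some $\Lambda\ge1$. Unless indicated otherwise, constants depend only on $\Lambda$, the torus and the coefficients of (K).

**Theorem 1 (existence).** For every $\Lambda\ge1$ there is $\varepsilon_1>0$ with the following property. Let $\omega_0,b_0$ be measurable with values in $[\Lambda^{-1},\Lambda]$. Let $v_0\in L^2$ be divergence free, with $[v_0]_R\le\varepsilon_1$ for some $R\in(0,1]$. Then (K) has a regular solution on $[0,R^2]$ with these data. It lies in $L^2(0,R^2;H^1)$ and satisfies $b\le2\Lambda$ and

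$$
\frac{\omega_{\min}}{1+\kappa_2\omega_{\min}t}\le\omega\le\frac{\omega_{\max}}{1+\kappa_2\omega_{\max}t},\qquad
b\ge\frac{b_{\min}}{(1+\kappa_2\omega_{\max}t)^{1/\kappa_2}},\tag{2}
$$

where $\omega_{\min},\omega_{\max},b_{\min}$ are the essential bounds of the data.

**Theorem 2 (uniqueness and stability).** For every $\Lambda\ge1$ there are $\varepsilon_2,C>0$ with the following property. Let $U_1,U_2$ be $\Lambda$-solutions on $[0,T]$, and write $\delta U=U_1-U_2$. Let $s$ denote one of the scalars $\omega,b$. Suppose that $[v_i(0)]_R+[s_i(0)]_R\le\varepsilon_2$ for $i=1,2$ and some $R\in(0,1]$. Then, for $0<t\le\min(T,T_1)$,

$$
t^{1/8}\|\delta v(t)\|_\infty+\|\delta\omega(t)\|_\infty+\|\delta b(t)\|_\infty\le CZ_0,
$$

where

$$
Z_0=\|\delta v(0)\|_{BMO}+\|\delta v(0)\|_2+\|\delta\omega(0)\|_\infty+\|\delta b(0)\|_\infty .
$$

The time $T_1>0$ depends only on $\Lambda$, $R$ and a bound for $\|v_i(0)\|_2$. In particular, regular solutions are unique if $v_0$ and at least one of $\omega_0,b_0$ belong to VMO.

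**Theorem 3 (continuation).** For $\tau>0$, each derivative of a $\Lambda$-solution is bounded on $\mathbb T^d\times[\tau,T]$ in terms of its order, $\Lambda$, $\tau$ and $\|v_0\|_2$. If the maximal existence time $T_*$ of a regular solution is finite, then

$$\limsup_{t\uparrow T_*}\|b(t)\|_\infty=\infty .$$

**Theorem 4 (global existence).** Let $\kappa_2>1/2$. For every $\Lambda\ge1$ there is $\varepsilon_3>0$ such that the following holds for all $A\ge1$. If $\omega_0$ and $b_0/A$ are measurable with values in $[\Lambda^{-1},\Lambda]$, $\operatorname{div}v_0=0$, and $\|v_0\|_{BMO}\le\varepsilon_3\sqrt A$, then (K) has a global solution that is regular on every $[0,T]$.

Theorem 1 applies to every divergence-free $v_0\in VMO$, possibly unbounded, and allows arbitrarily large jumps in $\omega_0$ and $b_0$. Its lifespan does not depend on any regularity of these two functions. In the setting of [KK1], (1) and $H^2\subset C^{1/2}$ give a lifespan of at least $c\min(1,\|v_0\|_{H^2}^{-4})$. The proof in [KK1] gives a time of order $(1+\|U_0\|_{H^2}^2)^{-14}$. Theorem 4 covers Kolmogorov's value $\kappa_2=7/11$.

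We do not treat vanishing $b_0$, so the degenerate case in [CFS] is complementary to ours. We also do not settle uniqueness when both scalars have large jumps, or global regularity for all large data.

### Method

No De Giorgi–Nash theorem is available for the Stokes system with general measurable viscosity. Here, however, the viscosity is a function of two bounded supersolutions. By the weak Harnack inequality it is close to a constant at all but a bounded number of scales around each point. This yields a Hölder estimate without any smallness assumption (Proposition 8), and all four theorems follow from it.

Supersolutions were used to control elliptic systems by Caffarelli [Ca], and counting bad scales is familiar from [CN]. We use Carleson norms as in [KT, KL]; see [AB] for recent work on scalar quasilinear equations with critical data. Section 6 adapts the duality method for the porous medium equation [Va]. The bounds (2) go back to [MN].

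## 2. Preliminaries

Put $Q_r(x,t)=B_r(x)\times(t-r^2,t)$, and let $\operatorname{avg}$ denote a mean value. Write

$$L=\partial_t+v\cdot\nabla-\kappa\operatorname{div}(\mu\nabla\,\cdot\,),$$

with $\kappa=\kappa_1$ for $\omega$ and $\kappa=\kappa_3$ for $b$. Besides basic Calderón–Zygmund and linear parabolic theory, we use three known facts.

**(F1)** Smooth data with $\omega_0,b_0>0$ have a unique local smooth solution [CFS, Theorems 1.1 and 1.2]. The continuation criterion there involves only two derivatives, so the lifespan is the same in all high Sobolev spaces. The maximum principle gives (2). The mean of $v$ is conserved, and $\frac d{dt}\|v\|_2^2=-2\nu_0\int\mu|Dv|^2$.

**(F2)** ([Tr], [Li, Chapter VI].) Suppose $\Lambda^{-2}\le\mu\le\Lambda^2$ and $r|v|\le1$. All cylinders have vertex $(x_0,t_0)$. If $z\ge0$ and $Lz\ge0$ in $Q_{2r}$, then for $0<\sigma<1/2$,

$$r^{-d-2}\int_{t_0-r^2}^{t_0-2\sigma^2r^2}\!\int_{B_r}z\le C_\sigma\inf_{Q_{\sigma r}}z .$$

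There is $\beta_0>0$ such that, if $Lh=0$ in $Q_r$ and $\lambda\le1/2$, then

$$\sup_{Q_{\lambda r}}h-\inf_{Q_{\lambda r}}h\le C\lambda^{\beta_0}\inf_c\big(\operatorname{avg}_{Q_r}|h-c|^2\big)^{1/2}.$$

**(F3)** (Campanato.) Suppose $\inf_c\operatorname{avg}_{B_r(x)}|f-c|^2\le M^2(r/\ell)^{2\beta}$ for all $x$ and all $r\le\ell$. Then $|f(x)-f(y)|\le CM(|x-y|/\ell)^\beta$ for $|x-y|\le\ell$, and

$$|f(x)|\le CM\lambda^\beta+C\lambda^{-d/2}\|f\|_{x,\ell}\qquad(0<\lambda\le1).$$

The weights satisfy $|\nabla^k\rho_{x,r}|\le Cr^{-k}\rho_{x,r}$ for $k=1,2$, and $\rho_{x,\theta r}\le\theta^{-d}\rho_{x,r}$ for $\theta\le1$. For $g\ge0$, a covering argument gives

$$\sup_x\int\rho_{x,r}\,g\asymp\sup_x\operatorname{avg}_{B_r(x)}g .\tag{3}$$

We shall study smooth periodic solutions of

$$\partial_tw-\operatorname{div}(aDw)+\nabla q=\operatorname{div}F,\qquad\operatorname{div}w=0,\tag{4}$$

where $a$ takes values in $J=[\nu_0\Lambda^{-2},\nu_0\Lambda^2]$. The constants in Sections 2 and 3 do not depend on the periods, so we may rescale freely there.

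**Lemma 5.** Let $w$ solve (4), and let $\bar w$ be either zero or the $\rho_{x,r}$-mean of $w(t)$. Then

$$\frac d{dt}\|w-\bar w\|_{x,r}^2+c\|\nabla w\|_{x,r}^2\le Cr^{-2}\|w-\bar w\|_{x,r}^2+C(\operatorname{osc}_{x,r}F)^2 .\tag{5}$$

This remains true if the number $3/2$ in the definition of $\rho$ is replaced by any fixed $\alpha\in(0,2)$.

*Proof.* Take $x=0$, $r=1$, and drop the subscripts. Subtracting a function of time from $F$, we may assume $\|F\|=\operatorname{osc}F$.

We have $\Delta q=\operatorname{div}\operatorname{div}G$ with $G=aDw+F$. Put $g_j=(\operatorname{avg}_{B_{2^j}}|G|^2)^{1/2}$, and split $G$ into its parts inside and outside $B_{2^{i+1}}$. For the first part use the $L^2$ bound of $\Delta^{-1}\operatorname{div}\operatorname{div}$. For the second use the bound $C|y|^{-d-1}$ on the gradient of its kernel. The $L^2$ mean oscillation of $q$ on $B_{2^i}$ is then at most $C\sum_{j>i}2^{i-j}g_j$. Summing over $0\le i\le k$, with $\bar q=\operatorname{avg}_{B_1}q$, gives

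$$\big(\operatorname{avg}_{B_{2^k}}|q-\bar q|^2\big)^{1/2}\le C\sum_{j\ge0}\min(1,2^{k-j})\,g_j .$$

Now $\|f\|^2\asymp\sum_{k\ge0}2^{-\alpha k}\operatorname{avg}_{B_{2^k}}|f|^2$, and the sequence $2^{-\alpha n/2}\min(1,2^n)$ is summable over $n\in\mathbb Z$. Young's convolution inequality gives $\|q-\bar q\|\le C\|G\|$.

Test (4) on $\mathbb R^d$ with $\rho(w-\bar w)$. The time derivative of $\bar w$ makes no contribution. Since $|\nabla\rho|\le C\rho$,

$$\frac d{dt}\|w-\bar w\|^2+c\|Dw\|^2\le C\big(\|\nabla w\|+\|F\|\big)\|w-\bar w\|+C\|F\|\,\|\nabla w\| .$$

Finally, $2|Dw|^2=|\nabla w|^2+\partial_i\big((w-\bar w)_j\,\partial_jw_i\big)$. Hence $\|\nabla w\|^2\le2\|Dw\|^2+C\|w-\bar w\|\,\|\nabla w\|$, and (5) follows. ∎

For a scalar equation $Lu=f+\operatorname{div}G$, testing with $\rho_{x,r}u$ gives

$$\frac d{dt}\|u\|_{x,r}^2+c\|\nabla u\|_{x,r}^2\le C(r^{-2}+\|v\|_\infty^2)\|u\|_{x,r}^2+C\|G\|_{x,r}^2+2\int\rho_{x,r}fu .\tag{6}$$

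If $G=0$, this also holds with $u_+$ in place of $u$. For regular solutions, we integrate (5) and (6) from a positive time and let that time tend to zero, using continuity in $L^2$.

## 3. The Hölder estimate

Throughout this section we assume:

**(H)** $U$ is a smooth solution on $[t_0-\ell^2,t_0]$, with $0<\ell\le1$, $\Lambda^{-1}\le\omega,b\le\Lambda$ and $\ell|v|\le1$.

Fix $x_0$, and write $Q_r=Q_r(x_0,t_0)$ and $a=\nu_0\mu$. Call a radius $r\le\ell$ **$\eta$-flat** if $\operatorname{avg}_{Q_r}|a-a_0|\le\eta$ for some constant $a_0\in J$.

**Lemma 6.** For each $\eta>0$ there is $N=N(\eta,\Lambda)$ such that every sequence of radii $r_k\le\ell$ with $r_{k+1}\le r_k/2$ has at most $N$ terms that are not $\eta$-flat.

*Proof.* Let $u$ be $\omega$ or $b$. Then $Lu\ge-C_0$, with $C_0=(1+\kappa_2)\Lambda^2$. So $z=u+C_0(t-t_0+\ell^2)$ is a supersolution with $0\le z\le C$. The function $\psi(r)=\inf_{Q_r}z$ is bounded and nonincreasing.

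For $2r\le\ell$, apply (F2) to $z-\psi(2r)$. The top part of $Q_r$ omitted in (F2) has relative measure $2\sigma^2$. Therefore

$$\inf_c\operatorname{avg}_{Q_r}|u-c|\le C_0r^2+C\sigma^2+C_\sigma\big(\psi(\sigma r)-\psi(2r)\big).$$

The intervals $[\sigma r_k,2r_k]$ have overlap at most $2+\log_2(1/\sigma)$. Hence

$$\sum_{2r_k\le\ell}\big(\psi(\sigma r_k)-\psi(2r_k)\big)\le C_\sigma .$$

Given $\eta'>0$, fix $\sigma$ with $C\sigma^2\le\eta'/2$. The two displays show that $\inf_c\operatorname{avg}_{Q_{r_k}}|u-c|\le\eta'$, except for a number of indices bounded in terms of $\eta'$ and $\Lambda$. The constant $c$ may be taken in $[\Lambda^{-1},\Lambda]$. Since $b/\omega$ is a Lipschitz function on $[\Lambda^{-1},\Lambda]^2$, the lemma follows. ∎

For a solution $w$ of (4) on $[t_0-\ell^2,t_0]$, define

$$X(r)=\sup_{t_0-r^2\le t\le t_0}\operatorname{osc}_{x_0,r}w(t),\qquad Y(r)^2=\int_{t_0-r^2}^{t_0}(\operatorname{osc}_{x_0,r}F)^2\,dt .$$

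We always have $X(\theta r)\le\theta^{-d/2}X(r)$ for $\theta\le1$. At flat scales there is a gain.

**Lemma 7.** There are $\theta\in(0,\frac12)$, $P\ge1$, $\eta>0$ and $C_1$ such that, if $Pr\le\ell$ is $\eta$-flat, then

$$X(\theta r)\le\tfrac14\theta^{1/2}X(r)+C_1Y(r).$$

*Proof.* Rescale to $r=1$ and $(x_0,t_0)=(0,0)$, and normalize $X(1)+Y(1)=1$. By (5), there is $t_1\in[-1,-\frac12]$ with $\|\nabla w(t_1)\|_{0,1}\le C$. Set

$$h(t)=e^{a_0(t-t_1)\Delta/2}w(t_1).$$

Jensen's inequality and $\rho(x)/\rho(y)\le C(1+|x-y|)^{d+3/2}$ give

$$\|\nabla h(t)\|_{0,1}\le C,\qquad\rho(x)|\nabla h(x,t)|^2\le C(t-t_1)^{-d/2}\qquad(t_1<t\le0).\tag{7}$$

The difference $z=w-h$ vanishes at $t_1$ and solves (4) with $F$ replaced by $F+(a-a_0)Dh$.

Let $\tilde\rho$ be the weight with $\alpha=7/4$, so that $\tilde\rho\le C(1+|x|)^{-1/4}\rho$. Split space-time into the region $t<t_1+\tau$, the region $|x|>P$, and the remainder. By (7) and flatness,

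$$\int_{t_1}^0\!\int\tilde\rho\,|a-a_0|^2|\nabla h|^2\le C\zeta^2,\qquad\zeta^2:=\tau+P^{-1/4}+\tau^{-d/2}P^{d+2}\eta .$$

Lemma 5 with the weight $\tilde\rho$ and Gronwall's inequality give

$$\sup_{t_1\le t\le0}\|z(t)\|_{L^2(B_1)}\le C(Y(1)+\zeta).$$

Let $-\theta^2\le t\le0$ and $c=h(0,t)$. By (7), $|h(x,t)-c|\le C|x|$ on $B_1$. Hence

$$\int_{B_1}\rho_{0,\theta}|w-c|^2\le C\theta^{3/2}+C\theta^{-d}\|z(t)\|_{L^2(B_1)}^2 .$$

Outside $B_1$ we have $\rho_{0,\theta}\le C\theta^{3/2}\rho$. Moreover,

$$\|w-c\|_{0,1}\le C\big(X(1)+\|w-c\|_{L^2(B_1)}\big)\le C\big(1+\|z(t)\|_{L^2(B_1)}\big).$$

Altogether,

$$X(\theta)\le C\theta^{3/4}+C\theta^{-d/2}(Y(1)+\zeta),$$

with $C$ independent of $\theta,\tau,P,\eta$. Choose $\theta$ so that $C\theta^{3/4}\le\theta^{1/2}/8$. Then choose $\tau$, $P$ and $\eta$, in this order, so that $C\theta^{-d/2}\zeta\le\theta^{1/2}/8$. ∎

**Proposition 8.** Assume (H), and let $w$ solve (4) with $a=\nu_0\mu$. Let $0<\beta\le1/2$, and suppose

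$$Y(r)\le2(r/\ell)X(r)+M(r/\ell)^\beta\qquad(0<r\le\ell).$$

Then, for $0<r\le\ell$,

$$X(r)+\Big(\int_{t_0-r^2}^{t_0}\|\nabla w\|_{x_0,r}^2\,dt\Big)^{1/2}\le C(r/\ell)^\beta\big(X(\ell)+M\big).\tag{8}$$

In particular, (8) holds for $w=v$ with $\beta=1/2$ and $M=0$.

*Proof.* Put $r_k=\theta^k\ell$ and $\xi_k=\theta^{-k\beta}X(r_k)$. Call $k$ good if $Pr_k\le\ell$, the radius $Pr_k$ is $\eta$-flat, and $2C_1\theta^k\le\theta^{1/2}/4$. By Lemma 6, the number of other indices is bounded by a constant.

For good $k$, Lemma 7 gives $\xi_{k+1}\le\frac12\xi_k+C_1\theta^{-1/2}M$. For every $k$, we have $\xi_{k+1}\le\theta^{-(d+1)/2}\xi_k$. So $\max(\xi_k,2C_1\theta^{-1/2}M)$ does not increase at good indices, and grows by a bounded factor at the others. This bounds $X(r_k)$, and hence $X(r)$. Integrating (5) gives the gradient bound.

For $w=v$ we have $F=-v\otimes v$. If $\bar v$ is the weighted mean of $v$, then

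$$\operatorname{osc}_{x,r}(v\otimes v)\le\|v\otimes v-\bar v\otimes\bar v\|_{x,r}\le2\|v\|_\infty\operatorname{osc}_{x,r}v .\tag{9}$$

Thus $Y(r)\le2(r/\ell)X(r)$. ∎

The scalar counterpart is a standard comparison argument.

**Lemma 9.** Assume (H), and let $0<\sigma\le1/2$. Let $u$ be a smooth periodic solution of $Lu=f+\operatorname{div}G$ with $|u|\le M$. Suppose that, for all $x$ and all $r\le\ell$,

$$\int_{t_0-r^2}^{t_0}\!\int\rho_{x,r}\big(M|f|+|G|^2\big)\le M^2(r/\ell)^{2\sigma}.$$

Then, with $\beta=\frac12\min(\beta_0,\sigma)$ and constants that may depend on $\sigma$,

$$|u(t_0)|_{C^\beta}\le CM\ell^{-\beta},\qquad\int_{t_0-r^2}^{t_0}\|\nabla u\|_{x,r}^2\,dt\le CM^2(r/\ell)^{2\beta}\quad(r\le\ell).$$

*Proof.* Rescale to $M=\ell=1$. Let $Lh=0$ in $Q_r=Q_r(x,t_0)$, with $h=u$ on the parabolic boundary. Then $|h|\le1$, so $|u-h|\le2$. Testing the equation for $u-h$ with $u-h$ gives $\operatorname{avg}_{Q_r}|u-h|^2\le Cr^{2\sigma}$.

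Put $\phi(r)^2=\inf_c\operatorname{avg}_{Q_r}|u-c|^2$. By (F2),

$$\phi(\lambda r)\le C\lambda^{\beta_0}\phi(r)+C_\lambda r^\sigma .$$

Fix $\lambda$ with $C\lambda^{\beta_0}\le\lambda^\beta/2$ and iterate. This gives $\phi(r)\le Cr^\beta$. The Caccioppoli inequality, with $c=\operatorname{avg}_{Q_r}u$, now yields

$$\operatorname{avg}_{B_{r/2}}|u(t_0)-c|^2+r^{-d}\int_{Q_{r/2}}|\nabla u|^2\le C\phi(r)^2+Cr^{2\sigma}\le Cr^{2\beta}.$$

Apply (F3) and (3). For radii in $[\frac12,1]$, the gradient bound follows directly from (6). ∎

## 4. Proof of Theorem 3

Constants in this section may also depend on a bound for $\|v_0\|_2$.

### Step 1: the velocity is bounded

Let $m=d/(d+2)<1$. We claim that every $\Lambda$-solution satisfies

$$\|v(t)\|_\infty\le C\min(t,1)^{-m/2}.\tag{10}$$

Since $\|v\|_2$ is nonincreasing, time translation allows us to assume that $T\le1$ and that $U$ is smooth on $[0,T]$. We may also assume $v\not\equiv0$.

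Let $t_0>0$ maximize $t^{m/2}\|v(t)\|_\infty$. Put

$$K=\|v(t_0)\|_\infty,\qquad\ell=\tfrac12\min(\sqrt{t_0},K^{-1}),\qquad I=[t_0-2\ell^2,t_0].$$

Then $I\subset[t_0/2,t_0]$, and $|v|\le2K\le\ell^{-1}$ on $I$. Define the translation-invariant norm

$$\mathcal N(f)^2=\sup_x\ \ell^{-2}\int_I\|f\|_{x,\ell}^2\,dt .$$

Apply (6) to $u=2\Lambda-b\in[\Lambda,2\Lambda]$, for which $Lu=b\omega-\kappa_4\mu|Dv|^2$. The last term in (6) is at most $C-c\|Dv\|_{x,\ell}^2$. Integrating over $I$ gives $\mathcal N(Dv)\le C/\ell$.

Since $\Delta v=2\operatorname{div}Dv$, we have for $0<\lambda\le1$

$$v=e^{\lambda^2\Delta}v-2\int_0^{\lambda^2}e^{\tau\Delta}\operatorname{div}Dv\,d\tau .$$

The first term is bounded by $C\lambda^{-d/2}\|v\|_2$. The second is the convolution of $Dv$ with a kernel of $L^1$ norm at most $C\lambda$. Hence $\mathcal N(v)\le C\lambda^{-d/2}+C\lambda/\ell$. The choice $\lambda=\ell^{2/(d+2)}$ gives $\mathcal N(v)\le C\ell^{-m}$.

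For each $x$, there is therefore a time in the first half of $I$ at which $\|v\|_{x,\ell}\le C\ell^{-m}$. Apply (5) from that time, with $\bar w=0$ and $|F|\le|v|/\ell$. We obtain

$$\sup_{t_0-\ell^2\le t\le t_0}\|v(t)\|_{x,\ell}\le C\ell^{-m}.$$

Proposition 8 and (F3) now give

$$K\le C\ell^{-m}\le C\big(t_0^{-m/2}+K^m\big).$$

Since $m<1$ and $t_0\le1$, it follows that $K\le Ct_0^{-m/2}$. This proves (10).

### Step 2: Hölder bounds

By (10), assumption (H) holds for all $t_0\in[\tau/2,T]$ with one fixed $\ell$, depending on $\tau$. Proposition 8 and (F3) bound $\|v(t_0)\|_{C^{1/2}}$. The gradient estimate in (8) shows that Lemma 9 applies to $\omega$ and $b$ with $\sigma=1/2$. So $\|U(t_0)\|_{C^\beta}$ is bounded uniformly, for some $\beta>0$.

### Step 3: higher derivatives

We use the following Schauder estimate.

**Lemma 10.** Let $0<\beta<1$. Let $a$ be smooth, lie between two positive constants, and satisfy $\sup_t|a(t)|_{C^\beta}\le M$. Let $w$ be smooth on $\mathbb T^d\times[t_1,t_2]$, with $w(t_1)=0$. Suppose that $w$ solves either (4) with right-hand side $\operatorname{div}F+g$, or the scalar equation $\partial_tw-\operatorname{div}(a\nabla w)=\operatorname{div}F+g$. Then

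$$\sup_t\|w\|_{C^{1,\beta}}\le C\sup_t\big(\|w\|_\infty+\|g\|_\infty+|F|_{C^\beta}\big).$$

Here $C$ depends only on $\beta$, $M$, the bounds on $a$ and the torus.

*Proof.* We treat the Stokes case; the scalar case is the same without the Leray projection $\mathbb P$. Fix $x_0$ and put $a_0(t)=a(x_0,t)$. Then

$$\partial_tw-\tfrac12a_0(t)\Delta w=\mathbb P(\operatorname{div}G+g),\qquad G=F-F(x_0,t)+(a-a_0)Dw .$$

We have $|G(x,t)|\le S|x-x_0|^\beta$, where $S=\sup_t(|F|_{C^\beta}+M\|\nabla w\|_\infty)$.

Let $\Delta_j$ be the homogeneous Littlewood–Paley blocks. The kernels of $\Delta_j\nabla e^{\tau\Delta}\mathbb P\operatorname{div}$ and $\Delta_j\nabla e^{\tau\Delta}\mathbb P$ are bounded by $4^j$ and $2^j$, respectively, times

$$Ce^{-c4^j\tau}\,2^{jd}(1+2^j|x|)^{-d-2}.$$

Duhamel's formula gives $|\Delta_j\nabla w(x_0,t)|\le C2^{-j\beta}S+C2^{-j}\sup_t\|g\|_\infty$. The point $x_0$ is arbitrary, and $\Delta_j=0$ on the torus for $j<-C$. Therefore

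$$\sup_t|\nabla w|_{C^\beta}\le C\big(S+\sup_t\|g\|_\infty\big).$$

Conclude with the interpolation inequality $\|\nabla w\|_\infty\le\eta|\nabla w|_{C^\beta}+C_\eta\|w\|_\infty$. ∎

Suppose $U$ is bounded in $L^\infty_tC^{k,\beta}$ for some $k\ge0$. Apply $k$ spatial derivatives to the velocity equation and multiply by a cutoff in time. The commutator with $\mu$ and the term $\nabla^k(v\otimes v)$ are bounded in $C^\beta$. Lemma 10 therefore bounds $v$ in $L^\infty_tC^{k+1,\beta}$ on a slightly shorter interval.

Now $\nabla^k(\mu|Dv|^2)$ is bounded. The same argument applies to $\omega$ and $b$, with the transport terms written in divergence form. By induction, all spatial derivatives are bounded on $[\tau,T]$. The equations then bound the time derivatives.

Finally, suppose $T_*<\infty$ and $b$ stays bounded. By the maximum principle, $U$ is a $\Lambda$-solution on every $[0,T]\subset[0,T_*)$, with a fixed $\Lambda$. It therefore extends smoothly to $T_*$, and past $T_*$ by (F1). This contradicts maximality. ∎

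## 5. Proof of Theorem 1

From now on $\beta=\frac12\min(\beta_0,\frac12)$. For functions on $\mathbb T^d\times(0,T]$, define a Carleson norm and a Morrey norm:

$$\|F\|_{\mathcal C}^2=\sup_{x,\ t\le T}\int_0^t\|F(\tau)\|_{x,\sqrt t}^2\,d\tau,$$

$$\|F\|_{\mathcal M}^2=\sup_{x,\ t\le T,\ r\le\sqrt t/2}\Big(\frac{\sqrt t}r\Big)^{2\beta}\int_{t-r^2}^t\|F(\tau)\|_{x,r}^2\,d\tau .$$

Put $\|F\|_*=\|F\|_{\mathcal C}+\|F\|_{\mathcal M}$.

**Lemma 11.** Let $U$ be a $\Lambda$-solution on $[0,T]$, with $T\le R^2\le1$ and $[v_0]_R\le\varepsilon\le1$. Suppose

$$\sup_{0<t\le T}\sqrt t\,\|v(t)\|_\infty\le1,\qquad\int_0^T\|v\|_\infty^2\,dt\le2 .\tag{11}$$

Then the following hold for $0<t\le T$.

(a) $\|\nabla v\|_*\le C\varepsilon$, and $\|v(t)-\operatorname{avg}_{\mathbb T^d}v_0\|_\infty\le C\varepsilon\big(R^{-1}+\log(R/\sqrt t)\big)$.

(b) For $u\in\{\omega,b\}$,

$$\|\nabla u\|_{\mathcal C}\le C\big([u_0]_R+\varepsilon+\sqrt T\big),\qquad\|\nabla u\|_{\mathcal M}\le C,\qquad|u(t)|_{C^\beta}\le Ct^{-\beta/2}.$$

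(c) For every $\lambda\in(0,1]$, we have $b\le\|b_0\|_\infty+C\lambda^\beta+C\lambda^{-d/2}\varepsilon$.

*Proof.* (a) By (5), (9), (11) and Gronwall's inequality,

$$\big(\operatorname{osc}_{x,r}v(t)\big)^2+\int_0^t\|\nabla v\|_{x,r}^2\,d\tau\le C\varepsilon^2\qquad(\sqrt t\le r\le R).\tag{12}$$

Assumption (H) holds with $t_0=t$ and $\ell=\sqrt t/2$, and (12) gives $X(\ell)\le C\varepsilon$. By Proposition 8,

$$\big(\operatorname{osc}_{x,r}v(t)\big)^2+\int_{t-r^2}^t\|\nabla v\|_{x,r}^2\,d\tau\le C\varepsilon^2\frac r{\sqrt t}\qquad(r\le\sqrt t/2).\tag{13}$$

These estimates bound $\|\nabla v\|_*$. Telescoping over dyadic radii, they also give

$$\big|v(x,t)-\operatorname{avg}_{B_R(x)}v(t)\big|\le C\varepsilon\big(1+\log(R/\sqrt t)\big).$$

Any two points of the torus are joined by a chain of at most $C/R$ overlapping balls of radius $R$. So any two means over such balls differ by at most $C\varepsilon/R$. Averaging over the centre of one of them completes (a).

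(b) The sources in the equations for $\omega$ and $b$ are bounded by $C(1+|\nabla v|^2)$. For the first estimate, apply (6) with $r=\sqrt t$ to $u$ minus the weighted mean of $u_0$, and use (12). The other two follow from (13) and Lemma 9.

(c) Apply (6) with $r=\sqrt t$ to $z=(b-\|b_0\|_\infty)_+$, which vanishes initially. The sink has a favourable sign and $z\le\Lambda$. So (12) gives $\|z(t)\|_{x,\sqrt t}\le C\varepsilon$. Combine this with the Hölder bound in (b), using (F3). ∎

We now prove Theorem 1. After a Galilean transformation, we may assume that $v_0$ has mean zero.

**Smooth data.** Consider the maximal smooth solution, and an interval $[0,T]\subset[0,R^2]$ on which

$$b\le2\Lambda,\qquad R^{1/2}t^{1/4}\|v(t)\|_\infty\le1 .\tag{14}$$

These inequalities hold for small $T$. They imply (11), and by (2) they make $U$ a $\Lambda_1$-solution with $\Lambda_1=\Lambda_1(\Lambda)$.

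In Lemma 11(c), choose first $\lambda$ and then $\varepsilon_1$ small. This gives $b\le3\Lambda/2$. Next,

$$R^{-1}+\log(R/\sqrt t)\le3R^{-1/2}t^{-1/4}\qquad(0<t\le R^2\le1).$$

So, for small $\varepsilon_1$, Lemma 11(a) improves the second bound in (14) from $1$ to $1/2$.

By continuity, (14) holds as long as the solution exists in $[0,R^2]$. By Theorem 3, the solution exists on all of $[0,R^2]$. The Carleson bounds in Lemma 11, with $t=R^2$, bound $\nabla U$ in $L^2(\mathbb T^d\times(0,R^2))$.

**General data.** Mollify the data with a nonnegative kernel. This preserves the bounds on $\omega_0,b_0$ and the divergence condition, and does not increase $[v_0]_R$ or $\|v_0\|_2$. The corresponding solutions $U^n$ exist on $[0,R^2]$ and obey the bounds above uniformly.

By Theorem 3, a subsequence converges in $C^\infty_{\rm loc}(\mathbb T^d\times(0,R^2])$ to a smooth solution $U$. The limit satisfies (2) and (14), and lies in $L^2(0,R^2;H^1)$.

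It remains to prove $L^2$ continuity at $t=0$. The equations and the uniform gradient bounds show that, for fixed smooth test functions, the pairings with $v^n(t)-v^n_0$ and $\omega^n(t)-\omega_0^n$ are $O(\sqrt t)$, uniformly in $n$. Hence $v(t)\rightharpoonup v_0$ and $\omega(t)\rightharpoonup\omega_0$. Their $L^2$ norms do not exceed those of the data, so the convergence is strong.

Next put

$$\pi_n(t)=\int_0^t\!\int_{\mathbb T^d}\mu^n|Dv^n|^2=\frac{\|v_0^n\|_2^2-\|v^n(t)\|_2^2}{2\nu_0}.$$

The strong convergence of $v(t)$ gives $\lim_{t\to0}\lim_n\pi_n(t)=0$. The equation for $b^n$ gives

$$|\langle b^n(t)-b_0^n,\varphi\rangle|\le C_\varphi\big(\sqrt t+\pi_n(t)\big),\qquad\|b^n(t)\|_2^2\le\|b_0^n\|_2^2+C\pi_n(t).$$

Thus $b(t)\to b_0$ in $L^2$ as well. ∎

## 6. Proof of Theorem 2

Write $\varepsilon=\varepsilon_2\le1$. Let $u$ denote the scalar other than $s$. We may assume $Z_0<\infty$.

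By (10), both solutions satisfy (11) on a short interval. Lemma 11(a) then bounds $\|v_i(t)\|_\infty$ by a constant plus a multiple of $|\log t|$. We can therefore choose $T_1\le\min(R^2,\varepsilon^4)$, with the stated dependence, so that (11) and $\|v_i(t)\|_\infty\le t^{-1/8}$ hold up to time $\min(T,T_1)$. Replace $T$ by this time.

Lemma 11 and a direct computation for the function $t^{-1/4}$ give

$$\|\nabla v_i\|_*+\|\nabla s_i\|_{\mathcal C}+\|t^{-1/4}\|_*\le C\varepsilon,\qquad\|\nabla\omega_i\|_*+\|\nabla b_i\|_*\le C .\tag{15}$$

Here and below, constants do not depend on $R$, $\varepsilon$ or $\|v_i(0)\|_2$.

Put $w=\delta v$ and

$$Z=Z_0+\sup_{0<t\le T}\big(t^{1/8}\|w\|_\infty+\|\delta\omega\|_\infty+\|\delta b\|_\infty\big),\qquad H=Z_0+\varepsilon Z .$$

Then $Z$ is finite and $H\le2Z$. We may assume $Z>0$.

### Step 1: the velocity

The difference $w$ solves (4) with

$$a=\nu_0\mu_1,\qquad F=\nu_0\,\delta\mu\,Dv_2-v_1\otimes w-w\otimes v_2 .$$

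Since $|F|\le CZ(|\nabla v_2|+t^{-1/4})$, (15) gives $\|F\|_*\le C\varepsilon Z$. For $r\le1$, the initial difference satisfies

$$\operatorname{osc}_{x,r}w(0)\le CZ_0,\qquad\|w(0)\|_{x,r}\le CZ_0(1+|\log r|).$$

The two versions of (5), with $r=\sqrt t$, give

$$\sup_{\tau\le t}\operatorname{osc}_{x,\sqrt t}w(\tau)+\|\nabla w\|_{\mathcal C}\le CH,\qquad\|w(t)\|_{x,\sqrt t}\le CH(1+|\log t|).$$

Proposition 8 with $\ell=\sqrt t/2$, followed by (F3), now gives

$$\|\nabla w\|_*+\sup_{0<t\le T}t^{1/8}\|w(t)\|_\infty\le CH .\tag{16}$$

### Step 2: Hölder bounds for the scalar differences

Let $L_1$ be the operator $L$ built from $U_1$. For $y\in\{\omega,b\}$,

$$L_1\delta y=f_y+\operatorname{div}G_y,\qquad G_y=\kappa\,\delta\mu\,\nabla y_2-y_2w,$$

where $f_y$ is the difference of the sources. By Young's inequality,

$$Z|f_y|\le CZ^2\big(1+|\nabla v_1|^2+|\nabla v_2|^2\big)+C|\nabla w|^2 .$$

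So (15) and (16) give

$$\big\|(Z|f_y|)^{1/2}\big\|_*\le CH,\qquad\|G_y\|_*\le CZ .\tag{17}$$

Apply Lemma 9 with $M=CZ$, $\sigma=\beta$ and $\ell=\sqrt t/2$. For some $\beta'>0$,

$$|\delta y(t)|_{C^{\beta'}}\le CZ\,t^{-\beta'/2}.\tag{18}$$

### Step 3: the scalar with small oscillation

By (15), $\|G_s\|_{\mathcal C}\le C\varepsilon Z$. Use (6), (17) and $|\delta s|\le Z$ to obtain

$$\sup_x\ \sup_{t\le r^2\le T}\|\delta s(t)\|_{x,r}+\|\nabla\delta s\|_{\mathcal C}\le CH .\tag{19}$$

By (18) and (F3), for every $\lambda\in(0,1]$,

$$\|\delta s(t)\|_\infty\le C\lambda^{\beta'}Z+C_\lambda H .\tag{20}$$

### Step 4: the rough scalar

The norm $\|\nabla u_i\|_{\mathcal C}$ need not be small, so we argue by duality. Regard $\mu$ as a function of $(u,s)$. With $\kappa$ the diffusion constant of $u$, set

$$\Phi(u,s)=\kappa\int_1^u\mu(\xi,s)\,d\xi,\qquad\text{so that}\qquad\kappa\mu\nabla u=\nabla\big(\Phi(u,s)\big)-\Phi_s\nabla s .$$

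Write $\delta\Phi=\hat a\,\delta u+g$, where

$$\hat a=\int_0^1\Phi_u(u_2+\xi\,\delta u,s_1)\,d\xi,\qquad g=\Phi(u_2,s_1)-\Phi(u_2,s_2).$$

The coefficient $\hat a$ is smooth for $t>0$. Also $c\le\hat a\le C$ and $|g|\le C|\delta s|$. The difference equation becomes

$$\partial_t\delta u=\Delta(\hat a\,\delta u+g)+\operatorname{div}\hat G+f_u,\qquad\hat G=-\delta(\Phi_s\nabla s+uv).$$

By (15) and (19), $\|\hat G\|_{\mathcal C}\le CH$.

Fix $(x_0,t_0)$, and put $r=\sqrt{t_0}$ and $\varrho=\rho_{x_0,r}$. Let $\varphi$ be the bounded solution of the backward problem

$$\partial_t\varphi+\hat a\,\Delta\varphi=0\quad\text{on }\mathbb R^d\times(0,t_0),$$

whose value at $t_0$ is a standard mollifier of radius $\lambda r$ centred at $x_0$. On each interval $[\tau,t_0]$ with $\tau>0$, this function and its derivatives have Gaussian decay. This justifies the integrations below.

Since $|\Delta\varrho|\le Cr^{-2}\varrho$, comparison with $C_\lambda e^{C(t_0-t)/r^2}\varrho$ gives $0\le\varphi\le C_\lambda\varrho$. Multiplying the equation by $\operatorname{div}(\varrho^{-1}\nabla\varphi)$ gives

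$$-\frac d{dt}\int\varrho^{-1}|\nabla\varphi|^2+c\int\varrho^{-1}|\Delta\varphi|^2\le Cr^{-2}\int\varrho^{-1}|\nabla\varphi|^2 .$$

Consequently,

$$\sup_{0<t\le t_0}\int\varrho^{-1}|\nabla\varphi|^2+\int_0^{t_0}\!\int\varrho^{-1}|\Delta\varphi|^2\le C_\lambda r^{-2}.\tag{21}$$

Pairing the two equations, we find

$$\int(\delta u\,\varphi)(t_0)=\int(\delta u\,\varphi)(\tau)+\int_\tau^{t_0}\!\int\big(g\,\Delta\varphi-\hat G\cdot\nabla\varphi+f_u\varphi\big).$$

We bound the absolute values of the four terms on the right.

* The first is at most $C_\lambda\|\delta u(\tau)\|_{x_0,r}$, whose limit as $\tau\to0$ is at most $C_\lambda Z_0$.
* By (19), $\iint\varrho\,g^2\le Cr^2H^2$. With (21), the second is at most $C_\lambda H$.
* By (21), $\iint\varrho^{-1}|\nabla\varphi|^2\le C_\lambda$. So the third is at most $C_\lambda\|\hat G\|_{\mathcal C}\le C_\lambda H$.
* By (17), the fourth is at most $C_\lambda H^2/Z\le2C_\lambda H$.

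Together with (18), this gives

$$|\delta u(x_0,t_0)|\le C\lambda^{\beta'}Z+C_\lambda H .\tag{22}$$

### Conclusion

Adding (16), (20) and (22), we obtain

$$Z\le C\lambda^{\beta'}Z+C_\lambda(Z_0+\varepsilon Z).$$

Choose $\lambda$ with $C\lambda^{\beta'}\le1/4$, and then $\varepsilon$ with $C_\lambda\varepsilon\le1/4$. Then $Z\le CZ_0$, which is the stability estimate.

For the last assertion, any two regular solutions are $\Lambda$-solutions for a common $\Lambda$. If $v_0,s_0\in VMO$, the smallness hypothesis holds for small $R$. Solutions with the same data therefore agree on a short interval, and afterwards by (F1). ∎

## 7. Proof of Theorem 4

Assume that $v_0$ has mean zero, and write $\varepsilon=\varepsilon_3$. All constants below are independent of $A$.

**Rescaling.** Given positive constants $\bar\omega,\bar b$, put $\bar\mu=\bar b/\bar\omega$ and $\gamma=\bar\omega^2/\bar b$. In the time variable $\bar\mu t$, the triple $(v/\bar\mu,\omega/\bar\omega,b/\bar b)$ solves (K) with the scalar sources replaced by

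$$-\gamma\kappa_2\omega^2,\qquad-\gamma b\omega+\gamma^{-1}\kappa_4\mu|Dv|^2 .$$

Section 3 uses only a lower bound on these sources. Its constants are therefore uniform for $0<\gamma\le1$.

If the rescaled velocity satisfies $[v_0]_R\le\varepsilon\sqrt\gamma$, then (12), (13) and Lemma 11(a) hold with $\varepsilon\sqrt\gamma$ in place of $\varepsilon$. The production term then obeys the same bounds as before, so Lemma 11(b),(c) hold unchanged. The proof of Theorem 1 uses Theorem 3 only for continuation and compactness, at a fixed $\gamma$. Hence Theorem 1 holds for the rescaled system when $[v_0]_R\le\varepsilon_1\sqrt\gamma$, with $\varepsilon_1$ independent of $\gamma$.

Apply this with $\bar\omega=1$, $\bar b=A$ and $R=1$. In the original variables, we get a regular solution on $[0,t_1]$, where $t_1=1/A$, with

$$b\le2\Lambda A,\qquad\|v(t)\|_\infty\le C\varepsilon\sqrt A\quad(t_1/2\le t\le t_1).$$

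Extend it to its maximal interval.

**Decay of energy.** Now let

$$\bar\omega(t)=(1+\kappa_2t)^{-1},\qquad\bar b(t)=A(1+\kappa_2t)^{-1/\kappa_2},$$

and define $\bar\mu(t)$ and $\gamma(t)$ as above. Put $\Theta(t)=t\bar\mu(t)$. Since $\kappa_2>1/2$, we have $\gamma(t)\le1$ and

$$\Theta(t)\ge cAt\quad(t\le1),\qquad\Theta(t)\ge cAt^{2-1/\kappa_2}\quad(t\ge1).\tag{23}$$

All these functions vary by bounded factors on $[t/2,t]$. By (2), $\omega\asymp\bar\omega$, $b\ge c\bar b$ and $\mu\ge c\bar\mu$. The energy identity and Poincaré's inequality give

$$\|v(t)\|_2\le C\varepsilon\sqrt A\,e^{-c\Theta(t)} .$$

**Bootstrap.** Let $\Lambda_2=4\Lambda(\Lambda+\kappa_2)^{1/\kappa_2}$. Suppose that, for some $t_0\ge t_1$,

$$b\le\Lambda_2\bar b,\qquad|v|\le\bar\mu\qquad\text{on }[t_1/2,t_0].\tag{24}$$

For small $\varepsilon$, these inequalities hold strictly when $t_0=t_1$.

Rescale with the constants $\bar\omega(t_0),\bar b(t_0)$, and denote the new unknowns by primes. By (23), $[t_0/2,t_0]$ becomes an interval of length $\Theta(t_0)/2\ge c$. On it, $\omega'$ and $b'$ lie between fixed positive constants, $|v'|\le C$, and

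$$\|v'\|_2\le\zeta:=C\varepsilon\sqrt A\,e^{-c\Theta(t_0)}/\bar\mu(t_0).$$

Again by (23),

$$\zeta^2/\gamma(t_0)\le C\varepsilon^2(1+\kappa_2t_0)^{1/\kappa_2}e^{-2c\Theta(t_0)}\le C\varepsilon^2 .$$

At each time in the second half of the rescaled interval, (H) holds with a fixed small $\ell$. Proposition 8 and (F3) give $\|v'\|_{C^{1/2}}\le C\zeta$ there. Since $\zeta^2/\gamma\le C$, estimate (8) and Lemma 9 give $|\mu'|_{C^\beta}\le C$. Lemma 10, with a cutoff in time, then gives $\|v'\|_{C^1}\le C\zeta$ at the final time.

The same argument applies with $t_0$ replaced by any time in $[t_1,t_0]$. In the original variables,

$$\|v(t)\|_{C^1}\le C\varepsilon\sqrt A\,e^{-c\Theta(t)}\le C\varepsilon\bar\mu(t)\qquad(t_1\le t\le t_0).\tag{25}$$

Since $\omega\ge(\Lambda+\kappa_2t)^{-1}$, the maximum principle gives, for almost every $t$,

$$\frac d{dt}\log\max_xb\le-\frac1{\Lambda+\kappa_2t}+\kappa_4(\Lambda+\kappa_2t)\|Dv\|_\infty^2 .$$

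By (23) and (25), the integral of the last term over $[t_1,t_0]$ is at most

$$C\varepsilon^2\int_0^\infty A(1+t)e^{-c\Theta(t)}\,dt\le C\varepsilon^2 .$$

Therefore, on $[t_1,t_0]$,

$$b\le2\Lambda A\Big(\frac{\Lambda+\kappa_2}{\Lambda+\kappa_2t}\Big)^{1/\kappa_2}e^{C\varepsilon^2}\le\tfrac12\Lambda_2\,e^{C\varepsilon^2}\,\bar b(t).$$

For small $\varepsilon$, this estimate and (25) strictly improve (24). By continuity, (24) holds up to the maximal existence time. So $b$ is bounded, and Theorem 3 shows that the solution is global. ∎

## References

[AB] P. Auscher, S. Bechtel, *Existence and uniqueness of weak solutions to quasilinear PDEs with critical data*, arXiv:2605.00439.

[BM] M. Bulíček, J. Málek, *Large data analysis for Kolmogorov's two-equation model of turbulence*, Nonlinear Anal. Real World Appl. 50 (2019).

[Ca] L. Caffarelli, *Regularity theorems for weak solutions of some nonlinear systems*, Comm. Pure Appl. Math. 35 (1982).

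[CFS] O. Cuvillier, F. Fanelli, E. Salguero, *Well-posedness of the Kolmogorov two-equation model of turbulence in optimal Sobolev spaces*, arXiv:2306.16014.

[CN] J. Cheeger, A. Naber, *Quantitative stratification and the regularity of harmonic maps and minimal currents*, Comm. Pure Appl. Math. 66 (2013).

[KK1] P. Kosewski, A. Kubica, *Local in time solution to Kolmogorov's two-equation model of turbulence*, arXiv:1906.08020.

[KK2] P. Kosewski, A. Kubica, *Global in time solution to Kolmogorov's two-equation model of turbulence with small initial data*, arXiv:1911.07720.

[KL] H. Koch, T. Lamm, *Geometric flows with rough initial data*, Asian J. Math. 16 (2012).

[Ko] P. Kosewski, *Local well-posedness of Kolmogorov's two-equation model of turbulence in fractional Sobolev spaces*, arXiv:2212.11391.

[KT] H. Koch, D. Tataru, *Well-posedness for the Navier–Stokes equations*, Adv. Math. 157 (2001).

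[Li] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[MN] A. Mielke, J. Naumann, *On the existence of global-in-time weak solutions and scaling laws for Kolmogorov's two-equation model of turbulence*, arXiv:1801.02039.

[Tr] N. S. Trudinger, *Pointwise estimates and quasilinear parabolic equations*, Comm. Pure Appl. Math. 21 (1968).

[Va] J. L. Vázquez, *The Porous Medium Equation: Mathematical Theory*, Oxford University Press, 2007.
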